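\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On Jordan's theorem for homeomorphism groups of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghys conjectured that the finite groups acting on a given closed manifold are abelian up to bounded index. This fails for the two orientable $S^2$-bundles over $T^2$. We show that there is no other exception among closed orientable $4$-manifolds with residually finite fundamental group, even if arbitrary continuous actions are allowed. Without any assumption on the fundamental group, we show that an exception has first homology $\ZZ^2$ and that its universal abelian cover has the homology of $S^2$. In high dimensions we construct simply connected exceptions.
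\end{abstract}

\section{Introduction}
Let $X$ be a closed connected manifold. A group is called \emph{Jordan} if there is a constant $C$ such that each of its finite subgroups has an abelian subgroup of index at most $C$. Jordan proved that $GL_n(\mathbb{C})$ has this property, and Ghys conjectured the same for $\Diff(X)$. Csik\'os, Pyber, and Szab\'o disproved the conjecture for the orientable $S^2$-bundles over $T^2$ \cite{CPS1}. They later showed that it becomes true, even for $\Homeo(X)$, if ``abelian'' is replaced by ``nilpotent'' \cite{CPS2}.

This leaves the problem, posed by Mundet i Riera, of determining the manifolds for which the original conjecture holds (see \cite[Section 1]{CPS2} and, for homeomorphism groups, \cite[Section 2]{Survey}). Its first open case is dimension four, where it was singled out by Mundet i Riera and S\'aez-Calvo \cite[Section 1]{MS}. The following is known.
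\begin{enumerate}
\item $\Homeo(X)$ is Jordan if $\dim X\leq 3$, if $\chi(X)\neq 0$, or if $X$ is an integral homology sphere \cite{MHomeo}.
\item $\Homeo(X)$ is Jordan if $X$ has a map of nonzero degree to a torus \cite{MDisc} or to a nilmanifold \cite{Daura}.
\item A finite group acting smoothly on a closed $4$-manifold $X$ is nilpotent of class at most two, up to bounded index. If $X$ is oriented and $\Diff(X)$ is not Jordan, there are periodic diffeomorphisms which fix tori of arbitrarily large self-intersection. This yields sufficient conditions for the Jordan property in terms of the intersection form and Seiberg--Witten invariants \cite{MS}.
\end{enumerate}
These results do not decide whether there are four-dimensional exceptions with other Betti numbers than the known ones. Moreover, (3) does not apply to continuous actions. Our main result is

\begin{thm}\label{thm:main}
Let $X$ be a closed connected orientable topological $4$-manifold such that $\Homeo(X)$ is not Jordan. Then $H_1(X;\ZZ)\cong\ZZ^2$, the universal abelian cover of $X$ has the integral homology of $S^2$, and every finite quotient of $\pi_1(X)$ is abelian.
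\end{thm}

In particular $X$ has the integral homology of $T^2\times S^2$. For residually finite fundamental groups this solves the problem completely.

\begin{cor}\label{cor:main}
Let $X$ be a closed connected orientable topological $4$-manifold with residually finite fundamental group. Then $\Homeo(X)$ fails to be Jordan if and only if $X$ is homeomorphic to one of the two orientable $S^2$-bundles over $T^2$.
\end{cor}

Two points remain undecided. We do not know whether there is an exception as in Theorem \ref{thm:main} whose fundamental group is not residually finite. Also, while the necessary conditions apply to $\Diff(X)\subset\Homeo(X)$, they say nothing about possible exotic smooth structures on the two bundles.

The strategy resembles that of Zoller's integral Chang--Skjelbred computations \cite{Zoller}. There, the information which rational localization misses is found on the fixed point sets of finite subgroups. It is extracted by studying the action of the quotient group on such a set, and by recording the divisibility which appears when one returns to the original action. A similar pattern appears here for a finite Heisenberg group $G$ and its commutator subgroup $Z$. The action of $G/Z$ on $X^Z$ forces certain intersection numbers to be divisible by $|Z|$. Since $X$ is fixed and $|Z|$ is large, $G$ has to rotate $X$ in two independent directions of $H^1(X)$ (Theorem \ref{thm:rotation}). The argument uses only integral equivariant cohomology, so the fixed surfaces may be wild.

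Several other ingredients have precedents. The reduction to groups of class two, the r\^ole of fixed tori, and the separate treatment of free actions are modelled on the smooth case \cite{MS}. Indivisibility of the classes of fixed surfaces goes back to Edmonds \cite{Edmonds}. Roots of deck transformations were used to prove finite generation in \cite{MDisc}, and outer automorphism groups of lattices were used for the Jordan property in \cite{Daura}.

Section 2 collects the results we quote and a descent lemma. Section 3 contains the divisibility argument. In Section 4 we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section 5 shows that in high dimensions an exception can be simply connected.

\section{Notation and preliminaries}

From now on $X$ is a closed connected oriented topological $4$-manifold, and \emph{bounded} means bounded in terms of $X$ alone. Actions are continuous. We use sheaf cohomology, with coefficients in $\ZZ$ unless stated otherwise. We write $\tau$ for the order of the torsion subgroup of $H^2(X)$.

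For a finite group $G$ acting on a space $W$ we have the Borel spectral sequence
\[E_2^{i,j}=H^i(G;H^j(W))\Longrightarrow H^{i+j}_G(W).\]
We identify $H^2(G)$ with the character group $\widehat G=\Hom(G,\QQ/\ZZ)$. If $G$ acts trivially on $H^1(W)$, then $E_2^{1,1}=\Hom(G,H^1(W))=0$. The \emph{weight} of $c\in H^2_G(W)$ at a point $P$ is its restriction to $H^2(G_P)=\widehat{G_P}$. The \emph{singular set} consists of the points with $G_P\neq1$.

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}[(i)]
\item A finite subgroup of $\Homeo(X)$ has a nilpotent subgroup of bounded index \cite[Theorem 1.3]{CPS2}.
\item A finite abelian subgroup of $\Homeo(X)$ has a bounded number of generators \cite{MannSu}.
\item A finite $p$-subgroup of $\Homeo(X)$ has a subgroup of bounded index which acts with a bounded number of isotropy groups. The bounds do not depend on $p$ \cite{CMPS}.
\item A connected, not necessarily compact manifold with finitely generated homology and nonzero Euler characteristic has Jordan homeomorphism group \cite{MHomeo}.
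\end{enumerate}
\end{thm}

We also need Smith theory. Let $S\neq1$ be a finite $p$-group of orientation preserving homeomorphisms of $X$. Then $\dim H^*(X^S;\FF_p)\leq\dim H^*(X;\FF_p)$, and the components of $X^S$ are $\FF_p$-cohomology manifolds of dimension at most $2$ \cite[Chapters III--V]{Borel}. Hence they are closed topological manifolds \cite[Theorem V.16.32]{Sheaf}.

Suppose that a finite group $G$ acts on a closed connected manifold $W$, trivially on $H^1(W)$. Every $a\in H^1(W)$ is represented by a map $f\colon W\to\RR/\ZZ$ with
\begin{equation}\label{eq:rot}
f(gP)=f(P)+\rho_a(g)
\end{equation}
for a character $\rho_a\in\widehat G$. Indeed, if $f_0$ is any representative, then $\sum_g g^*f_0-|G|f_0$ lifts to a real function $h$. For $f=f_0+h/|G|$ the map $|G|f$ is invariant, so $g^*f-f$ is constant. By naturality, $a\mapsto\rho_a$ is the differential $d_2\colon H^1(W)\to H^2(G)$, up to a sign which we ignore. The $\rho_a$ combine to the \emph{rotation morphism}
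\[\rho\colon G\to\Hom(H^1(W),\RR/\ZZ),\]
cf.\ \cite{Survey}. If $\rho_a=0$, then by (\ref{eq:rot}) the class $a$ \emph{descends} to $W/G$, meaning that it is pulled back from there.

\begin{lem}\label{lem:descent}
Let a finite group $A$ act on a connected oriented $4$-manifold $W$. Assume that it preserves the orientation and that the singular set $\Sigma$ has dimension at most $2$.
\begin{enumerate}[(i)]
\item A class in $H^2_A(W)$ all of whose weights vanish descends to $W/A$.
\item The image of $H^4_c(W/A)\to H^4_c(W)=\ZZ$ is $|A|\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
The higher direct images of $\ZZ$ under the map from the Borel construction to $W/A$ have stalks $H^j(A_P)$. As $H^1(A_P)=0$, the Leray spectral sequence gives (i). Since $\Sigma$ and $\Sigma/A$ have dimension at most $2$, removing them does not change $H^4_c$. What remains is a covering of degree $|A|$ between connected oriented manifolds, which gIt gives (ii).
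\end{proof}

\section{Divisibility along the fixed point set}

Throughout this section and the next we assume that $\Homeo(X)$ is not Jordan. By Theorem \ref{thm:known}(iv) we then have $\chi(X)=0$. We first find convenient groups acting on $X$ and simplify their singular sets. We then pass to the quotient actions on these sets.

\begin{defn}
A \emph{pair of order $q$} consists of $x,y\in\Homeo(X)$ such that $G=\langle x,y\rangle$ is a finite $p$-group acting trivially on $H^*(X)$, and $z=[x,y]$ is central in $G$ and has order $q>1$. We write $Z=\langle z\rangle=[G,G]$. The pair is \emph{reduced} if the singular set of $G$ equals $X^Z$ and is a possibly empty disjoint union of $G$-invariant tori, on each of which $G$ acts by translations.
\end{defn}

We have $[x^ay^b,x^cy^d]=z^{ad-bc}$. So the quotient of $G$ by its centre is $(\ZZ/q)^2$, with nondegenerate commutator form. It follows that every abelian subgroup of $G$ has index divisible by $q$. If $q>N^2$, then $(x^N,y^N)$ is a pair of order at least $q/N^2$, and it is reduced if $(x,y)$ is. For $N=C!$ it lies in every subgroup of index at most $C$.

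\begin{lem}\label{lem:pairs}
There are pairs of arbitrarily large order.
\end{lem}

\begin{proof}
Finite subgroups of $\Aut(H^*(X))$ have bounded order by Minkowski's theorem. Suppose that every cohomologically trivial finite $p$-subgroup of $\Homeo(X)$ had an abelian subgroup of index at most $C$, for all $p$. Such groups would be abelian for $p>C$, and Theorem \ref{thm:known}(i) would make $\Homeo(X)$ Jordan. Hence there is a sequence of nonabelian, cohomologically trivial $p$-groups $Q$ in which the least index of an abelian subgroup tends to infinity.

If the primes are unbounded, take $x$ in the second centre of $Q$ but not in the centre, and take $y$ not commuting with $x$. This is a pair of order at least $p$.

Otherwise we may assume that $p$ is fixed. Let $A\subset Q$ be a maximal abelian normal subgroup, so that $Q/A$ embeds in $\Aut(A)$. By Theorem \ref{thm:known}(ii), the subgroup of $Q$ acting trivially on $A/p^2A$ has bounded index. For the same reason, the number of endomorphisms of $A$ of a given additive order is bounded in terms of that order. Since $|Q/A|\to\infty$, we find elements $g\in Q$ acting on $A$ as $1+u$, where $uA\subset p^2A$ and $uA$ has arbitrarily large exponent $p^e$.

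Put $k=\lceil e/2\rceil$ and $v=(1+u)^{p^k}-1$. For $j\geq2$ the image of $\binom{p^k}{j}u^j$ lies in $p^{k+1}uA$, so $vA=p^kuA$ by Nakayama's lemma. Thus $v^2A=p^{2k}u^2A=0$, and $vA$ has exponent $p^{e-k}$. A suitable $x\in A$ and $y=g^{p^k}$ form a pair of order $p^{e-k}$.
\end{proof}

Let $F\subset X$ be a closed connected oriented surface. Suppose that a finite group $G$ preserves $F$ and the orientations of $F$ and $X$. By Alexander duality $H^j(X,X\setminus F)\cong H_{4-j}(F)$, which vanishes for $j<2$. Hence $H^2_G(X,X\setminus F)\cong\ZZ$, and the generator gives a class $\theta_F\in H^2_G(X)$. This class vanishes on $X\setminus F$ and lifts the Poincar\'e dual $[F]\in H^2(X)$. The next lemma allows us to use it in place of a normal bundle.

\begin{lem}\label{lem:weight}
Let a finite cyclic group $S\neq1$ act effectively on $X$, preserving the orientation and acting freely outside $X^S$. Then every component $F$ of $X^S$ is a point or a surface, and $F$ is orientable if $|S|>2$. If $F$ is an oriented surface, the weight of $\theta_F$ at the points of $F$ generates $\widehat S$.
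\end{lem}

\begin{proof}
Let $k=\dim F$, let $D\subset F$ be an open $k$-disc, and put $O=(X\setminus X^S)\cup D$. By duality, $H^*(O,O\setminus D)$ is a copy of $\ZZ$ in degree $4-k$ with trivial $S$-action. So $H^*_S(O,O\setminus D)$ is free over $H^*(S)$ on a class $\theta_D$, whose sign is determined by an orientation of $D$.

The group $S$ acts freely on $O\setminus D$. Therefore $H^j_S(O\setminus D)=H^j((O\setminus D)/S)$ and $H^j_S(O,D)=H^j(O/S,D)$ vanish for large $j$. It follows that
\[H^j_S(O,O\setminus D)\to H^j_S(D)=H^j(S)\]
is an isomorphism for large $j$. This forces $k$ to be even and $\theta_D$ to restrict to a generator $w$ of $H^{4-k}(S)\cong\ZZ/|S|$. The set $\{w,-w\}$ is locally constant along $F$. If $|S|>2$ it has two elements, and choosing one of them orients all discs coherently.
\end{proof}

\begin{lem}\label{lem:reduced}
There are reduced pairs of arbitrarily large order.
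\end{lem}

\begin{proof}
Start with a pair of large order and let $G_1\subset G$ be given by Theorem \ref{thm:known}(iii). Let $\mathcal F$ be the set of components of the fixed point sets of the nontrivial isotropy groups of $G_1$. By Smith theory, $\mathcal F$ consists of boundedly many closed manifolds of dimension at most $2$, with bounded Betti numbers.

Finite group actions on such manifolds are conjugate to isometric actions for metrics of constant curvature. Hence there is a subgroup $G_2\subset G_1$ of bounded index which preserves every $F\in\mathcal F$ and acts on it through an abelian group. We may also arrange that it acts by translations if $F$ is a torus, and with a fixed point if $F$ is any other orientable surface.

Replace the pair by bounded powers which lie in $G_2$. Now $Z$ fixes every $F\in\mathcal F$ pointwise, so the singular set of $G$ is $X^Z=\bigcup\mathcal F$. A component of $X^Z$ is a connected manifold which is covered by finitely many members of $\mathcal F$, so it is one of them. By Lemma \ref{lem:weight} it is a point or an orientable surface.

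If it is not a torus, then $G$ fixes a point $P$ and acts effectively on $X\setminus\{P\}$. This manifold has Euler characteristic $-1$, and its homeomorphism type does not depend on $P$. Theorem \ref{thm:known}(iv) then bounds $q$. So the new pair is reduced if the order was large enough.
\end{proof}

For a reduced pair and a torus $F\subset X^Z$, let $S_F\supset Z$ be the kernel of the $G$-action on $F$. The quotient $G/S_F$ acts freely on $F$. We orient $F$ and denote by $w_F\in\widehat{S_F}$ the weight of $\theta_F$ along $F$. Applying Lemma \ref{lem:weight} to the subgroups of prime order shows that $w_F$ is injective. It is also invariant under conjugation by $G$, because $F$ is connected and $G$-invariant. Hence $S_F$ is central in $G$. The following lemma contains what we need to know about the quotient action.

\begin{lem}\label{lem:tori}
Let $(x,y)$ be a reduced pair of order $q$ and $F$ a component of $X^Z$.
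\begin{enumerate}[(i)]
\item The order of $x$ in $G/S_F$ is divisible by $q$.
\item For every primitive $\alpha\in H^1(F)$, the order of $\rho_\alpha\in\widehat G$ is divisible by $q$.
\item The self-intersection number $F\cdot F$ is not divisible by $|G/S_F|$.
\item $X^Z$ has a component other than $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $S_F$ is central. The kernel of $\rho_\alpha$ acts on $F$ through a finite subgroup of a circle. It is therefore a central extension of a cyclic group, hence abelian. So its index is divisible by $q$, which is (ii).

Suppose that (iii) fails. Then some $\kappa\in H^2(F/G)$ has the same image in $H^2(F)$ as $\theta_F$. Since $E_2^{1,1}=0$, the difference $\theta_F|_F-\kappa\in H^2_G(F)$ comes from a character of $G$. This character extends $w_F$, so it is nontrivial on $Z=[G,G]$, which is absurd.

For (iv), let $A$ be generated by $x$ and the centre of $G$. It is abelian, has index $q$, and contains $S_F$. Extend $w_F$ to $\lambda\in\widehat A$. If $X^Z=F$, then all weights of $\theta_F-\lambda\in H^2_A(X)$ vanish. By Lemma \ref{lem:descent} this class descends to $X/A$, and its square $F\cdot F$ is divisible by $|A|=|G|/q$. As $q$ divides $|S_F|$, this contradicts (iii).
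\end{proof}

\begin{thm}\label{thm:rotation}
There is a constant $q_0$ such that $\rho(G)$ is not cyclic for any reduced pair of order greater than $q_0$.
\end{thm}

\begin{proof}
Let $\mu\geq0$ be the greatest common divisor of the numbers $\langle abc,[X]\rangle$ with $a,b\in H^1(X)$ and $c\in H^2(X)$. We show that $q_0=\max(2\tau,\mu)$ works.

Suppose that $\rho(G)$ is cyclic. The kernel of a homomorphism from $\ZZ^2$ onto a cyclic group contains a primitive vector. After changing generators by an element of $SL_2(\ZZ)$, which does not change $G$, we may therefore assume $\rho(x)=0$. Also $\rho(z)=0$, since $z$ is a commutator. We distinguish three cases.

\medskip
\emph{Case 1: $X^Z$ is empty.} The abelian normal subgroup $A=\langle x,z\rangle$ acts freely, and $y$ acts on its Borel spectral sequence. As $H^4_A(X)=H^4(X/A)\cong\ZZ$, the finite group $E_2^{4,0}=H^4(A)$ is killed completely. There are three differentials which end there. The differential $d_2$ vanishes on $E_2^{2,1}=H^2(A)\otimes H^1(X)$, because $\rho(A)=0$. The source of $d_3$ is a subquotient of $\Hom(A,H^2(X))$, which is annihilated by $\tau$. The source of $d_4$ is a subgroup of $H^3(X)$, on which $y$ acts trivially. Consequently
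\[\tau(y^*-1)=0\quad\text{on }H^4(A).\]

Choose $\lambda\in\widehat A$ which is injective on $Z$, and put $\psi=y^*\lambda-\lambda$. Then $\psi(z)=0$ and $\psi(x)=\pm\lambda(z)$, so $\psi$ has order $q$. Any character $\lambda'$ vanishing on $Z$ is $y$-invariant, whence
\[(y^*-1)(\lambda\lambda')=\psi\lambda',\qquad (y^*-1)(\lambda^2-\lambda\psi)=2\psi\lambda.\]
These $\lambda'$ and $\lambda$ generate $\widehat A$. So the product of $2\tau\psi$ with every character is zero in $H^4(A)$. For a cyclic subgroup $C\subset A$, the restriction $\widehat A\to\widehat C$ is onto, and multiplication by a generator of $H^2(C)$ is an isomorphism $H^2(C)\to H^4(C)$. Thus $2\tau\psi$ vanishes on every cyclic subgroup, and $q$ divides $2\tau$.

\medskip
In the remaining cases $X^Z=F_1\sqcup\dots\sqcup F_k$, where $k\geq2$ by Lemma \ref{lem:tori}(iv). For a finitely generated free abelian group $B$ with trivial action, the restriction $H^2(G;B)=\widehat G\otimes B\to H^2(Z;B)$ is zero. By naturality, $d_2$ vanishes on $H^1(X)$ and on $H^2(X)$ in the spectral sequence of $Z$. Since $H^3(Z)=0$, we obtain an exact sequence
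\begin{equation}\label{eq:lift}
0\to\widehat Z\to H^2_Z(X)\to H^2(X)\to0.
\end{equation}

\emph{Case 2: the restriction $H^1(X)\to H^1(F_1)$ has rank at most one.} Choose an oriented basis $\alpha,\beta$ of $H^1(F_1)$ such that the image lies in $\ZZ\alpha$. Let $c\in H^2(X)$. In the spectral sequences of $G$, the element $d_2c\in\widehat G\otimes H^1(X)$ restricts on $F_1$ to
\[\langle c,F_1\rangle\, d_2(\alpha\beta)=\langle c,F_1\rangle(\rho_\alpha\otimes\beta-\rho_\beta\otimes\alpha).\]
Hence $\langle c,F_1\rangle\rho_\alpha=0$, and $q$ divides $\langle c,F_1\rangle$ by Lemma \ref{lem:tori}(ii). As this holds for all $c$, Poincar\'e duality gives $\tau[F_1]\in qH^2(X)$. By (\ref{eq:lift}) we can write
\[\tau\theta_{F_1}=q\tilde c+\lambda\qquad\text{with }\tilde c\in H^2_Z(X),\ \lambda\in\widehat Z.\]
All weights of $q\tilde c$ vanish. Taking weights on $F_2$ gives $\lambda=0$, and then taking weights on $F_1$ gives $\tau w_{F_1}|_Z=0$. Since $w_{F_1}$ is injective, $q$ divides $\tau$.

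\medskip
\emph{Case 3: the restriction $H^1(X)\to H^1(F_1)$ has rank two.} Then some product of two classes in $H^1(X)$ is nonzero on $F_1$, so $\mu\neq0$. Let $a,b\in H^1(X)$ and $c\in H^2(X)$ be arbitrary, and lift $c$ to $\tilde c\in H^2_Z(X)$. Each $w_{F_j}|_Z$ generates $\widehat Z$. So there are integers $m_j$ such that all weights of $\tilde c-\sum m_j\theta_{F_j}$ vanish. This class descends to $X/Z$, and so do $a$ and $b$. Lemma \ref{lem:descent} yields
\[\langle abc,[X]\rangle\equiv\sum_j m_j\langle ab,F_j\rangle\pmod q.\]
As $\rho(x)=0$, the restrictions of $a$ and $b$ to $F_j$ descend to $F_j/\langle x\rangle$. The covering $F_j\to F_j/\langle x\rangle$ has degree divisible by $q$, by Lemma \ref{lem:tori}(i). So the right hand side vanishes modulo $q$, and $q$ divides $\mu$.
\end{proof}

\section{The universal abelian cover}

Fix a sequence of reduced pairs $(x_i,y_i)$ whose orders tend to infinity, and let $G_i$ be the corresponding groups. Let $L\subset H^1(X)$ consist of those $a$ for which the orders of the characters $\rho_a\in\widehat{G_i}$ form a bounded sequence. This is a subgroup with torsion free quotient. As it is finitely generated, there is $N\geq1$ with $N\rho_a=0$ for all $a\in L$ and all $i$.

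The rotation morphism of $\langle x_i^N,y_i^N\rangle$ takes values in the torus $\Hom(H^1(X)/L,\RR/\ZZ)$. By Theorem \ref{thm:rotation}, this torus has dimension at least two. So we can choose a direct summand $E\cong\ZZ^2$ of $H^1(X)$ with
\begin{equation}\label{eq:E}
E\cap L=0.
\end{equation}
Let $Y\to X$ be the associated connected covering. Its deck group is $\Lambda=\Hom(E,\ZZ)$, and we write $\ZZ[\Lambda]=\ZZ[t_1^{\pm1},t_2^{\pm1}]$.

\begin{lem}\label{lem:finite}
There is $m\geq1$ such that $(t_1^m-1)^m$ and $(t_2^m-1)^m$ annihilate $H_*(Y)$. In particular $H_*(Y)$ is a finitely generated abelian group.
\end{lem}

\begin{proof}
Let $g\in G_i$ have order $n$. By (\ref{eq:rot}), $Y$ is the pullback of $\Lambda\otimes\RR$ along a map $X\to(\Lambda\otimes\RR)/\Lambda$ under which $g$ becomes translation by a vector $v\in\frac1n\Lambda$. Here $a(v)\equiv\rho_a(g)$ modulo $\ZZ$ for $a\in E$. The lift $\tilde g(P,s)=(gP,s+v)$ commutes with $\Lambda$, and $\tilde g^n$ is the deck transformation $nv$.

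The module $M=H_*(Y)$ is finitely generated over the Noetherian ring $\ZZ[\Lambda]$, since $X$ has the homotopy type of a finite complex. Let $\mathfrak p$ be a minimal prime over its annihilator, and let $K$ be the fraction field of $\ZZ[\Lambda]/\mathfrak p$. Then $\tilde g$ acts linearly on $M\otimes_{\ZZ[\Lambda]}K$, a vector space of some dimension $r\geq1$.

Let $\nu\colon K^\times\to\ZZ$ be any homomorphism, and let $a\in E$ be its composition with $\Lambda\to K^\times$. Taking determinants gives $n\,\nu(\det\tilde g)=r\,a(nv)$, that is, $r\rho_a(g)=0$. This holds for all $i$ and $g$, so $a=0$ by (\ref{eq:E}).

The multiplicative group of a finitely generated field is free abelian modulo torsion. It follows that $t_1$ and $t_2$ are roots of unity in $K$. There are finitely many minimal primes, and a power of their intersection annihilates $M$. This proves the lemma.
\end{proof}

\begin{lem}\label{lem:sphere}
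The space $Y$ has the integral homology of $S^2$.
\end{lem}

\begin{proof}
We begin with Milnor's duality argument \cite{Milnor}, applied twice. For an abelian group $B$ there is an exact sequence
\[0\to B[t^{\pm1}]\to B((t))\oplus B((t^{-1}))\to B[[t^{\pm1}]]\to0,\]
whose last term consists of all doubly infinite series. We use it first with $t=t_1$ and $B=\ZZ$, tensored with $\ZZ[t_2^{\pm1}]$. We use it again with $t=t_2$ and $B=\ZZ[[t_1^{\pm1}]]$. This gives two sequences of local systems on $X$, leading from $\ZZ[\Lambda]$ to the module $\ZZ^\Lambda$ of all functions on $\Lambda$.

In each of them, $t^m-1$ is invertible on the middle term. By Lemma \ref{lem:finite} and the universal coefficient spectral sequence, it also acts nilpotently on the cohomology of $X$ with coefficients in any $\ZZ[\Lambda]$-module. So the middle terms are acyclic, and the connecting maps compose to isomorphisms
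\begin{equation}\label{eq:duality}
\partial\colon H^j(Y)=H^j(X;\ZZ^\Lambda)\longrightarrow H^{j+2}(X;\ZZ[\Lambda])=H^{j+2}_c(Y)\cong H_{2-j}(Y)
\end{equation}
for all $j\in\ZZ$. Thus $H_j(Y)=0$ for $j>2$, $H_2(Y)\cong\ZZ$, and $H_1(Y)\cong H^1(Y)$ is free of finite rank. It remains to show that this rank is zero.

Let $Y'\to Y$ be the universal abelian cover. The deck group $\Pi$ of $Y'\to X$ is an extension of $\Lambda$ by $H_1(Y)$, so it is torsion free and polycyclic. For any pair, the lifts of the elements of $G$ to $Y'$ form an extension
\[1\to\Pi\to\widetilde G\to G\to1.\]
The group $\Out(\Pi)$ is linear over $\ZZ$ \cite{Wehrfritz}, so there is a bound on the orders of its finite subgroups. Passing to powers, we find a reduced pair of some order $q>1$ for which $G\to\Out(\Pi)$ is trivial.

For this pair, the centralizer $C$ of $\Pi$ in $\widetilde G$ maps onto $G$ with central kernel. By Schur's theorem $[C,C]$ is finite. It therefore meets $\Pi$ trivially and maps isomorphically onto $Z$. In this way the $Z$-action lifts to $Y'$ and to $Y$, and it commutes with $\Pi$. Being torsion free, $\Pi$ acts freely and properly on $Y'/Z$. So the coverings $Y'\to Y\to X$ are pulled back from coverings $Y'/Z\to Y/Z\to X/Z$.

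In particular every class in $H^1(Y)$ descends to $Y/Z$. The local systems above are pulled back from $X/Z$, and $\partial$ is natural. By (\ref{eq:duality}), every class in $H^3_c(Y)$ descends as well. Lemma \ref{lem:descent}(ii) now shows that the pairing
\[H^1(Y)\times H^3_c(Y)\to H^4_c(Y)=\ZZ\]
takes values in $q\ZZ$. By Poincar\'e duality it is the evaluation pairing between $\Hom(H_1(Y),\ZZ)$ and $H_1(Y)$. Hence $H_1(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Gamma=\pi_1(X)$. By Lemma \ref{lem:sphere}, the kernel $\pi_1(Y)$ of $\Gamma\to\Lambda$ is perfect. So $H_1(X)=\Lambda\cong\ZZ^2$, and $Y$ is the universal abelian cover. This proves the first two assertions.

Let $\Gamma_1\subset\Gamma$ be a normal subgroup of finite index, with associated covering $X_1\to X$. There are only finitely many subgroups of $\Gamma$ of this index. So every finite subgroup of $\Homeo(X)$ has a subgroup, of index bounded in terms of $X$ and $[\Gamma:\Gamma_1]$, whose elements lift to $X_1$. The lifts form a finite subgroup of $\Homeo(X_1)$. It follows that $\Homeo(X_1)$ is not Jordan either, and the first two assertions apply to $X_1$.

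The map $H_1(X_1)\to H_1(X)$ has finite cokernel and both groups are $\ZZ^2$, so it is injective. Therefore the universal abelian cover $Y_1$ of $X_1$ has fundamental group $\Gamma_1\cap\pi_1(Y)$. The finite perfect group $Q=\pi_1(Y)/\pi_1(Y_1)$ acts freely on $Y_1$. If $Q\neq1$, it contains an element of odd prime order $\ell$. This contradicts the congruence $\chi(Y_1)\equiv\chi(Y_1^{\ZZ/\ell})$ modulo $\ell$ \cite[Chapter III]{Borel}, because $\chi(Y_1)=2$. Hence $\Gamma_1$ contains $\pi_1(Y)=[\Gamma,\Gamma]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The diffeomorphism groups of the two bundles are not Jordan \cite[Section 2]{CPS2}. Conversely, suppose that $\Homeo(X)$ is not Jordan and $\pi_1(X)$ is residually finite. Then Theorem \ref{thm:main} gives $\pi_1(X)\cong\ZZ^2$ and $\chi(X)=0$. A closed $4$-manifold with these two properties is homeomorphic to an $S^2$-bundle over $T^2$ \cite[Chapter 6]{Hillman}.
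\end{proof}

\begin{rem}
Finite group actions lift to the orientation cover. So if a closed connected nonorientable $4$-manifold has a homeomorphism group which is not Jordan, then Theorem \ref{thm:main} applies to its orientation cover.
\end{rem}

\begin{ex}
Let $W$ be a closed connected orientable $3$-manifold. By geometrization, $\pi_1(W)$ is residually finite, and it is infinite cyclic only for $W=S^1\times S^2$. Hence $\Homeo(S^1\times W)$ is Jordan for every other $W$. When $W$ is a rational homology sphere or a connected sum of at least two copies of $S^1\times S^2$, this already follows from $b_1(S^1\times W)\neq2$.
\end{ex}

\section{Counterexamples}
In dimension four, failure of the Jordan property forces two independent classes in $H^1$. The higher dimensional exceptions in \cite{CPS2,MNon,Szabo} fibre over tori and have such classes as well. We show that this is not a general phenomenon. Let $G_n$ be the Heisenberg group over $\ZZ/n$. Its abelian subgroups have index at least $n$.

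\begin{ex}[Free actions in dimension five]\label{ex:free}
By \cite[Section 2]{CPS2}, every $G_n$ acts freely and smoothly on $T^2\times S^3$. So in dimension five an exception need not have any fixed tori.
\end{ex}

\begin{ex}[$k$-connected closed manifolds whose diffeomorphism group is not Jordan]
Fix $k\geq1$ and let $J$ be the join of $k+1$ copies of $T^2\times S^3$. It is $k$-connected and has dimension $d=6k+5$. The actions from Example \ref{ex:free} induce free diagonal actions on $J$, and the quotients $J/G_n$ are finite polyhedra.

Embed $J/G_n$ in $\RR^{2d+3}$, and let $U_n$ be the universal cover of a smooth regular neighbourhood. Then $U_n$ is a compact parallelizable manifold which is homotopy equivalent to $J$, and $G_n$ acts on it freely and smoothly. By general position $\partial U_n$ is $k$-connected. So $U_n$ is a thickening of the simply connected complex $J$.

Thickenings of $J$ of dimension greater than $2d$ are determined up to diffeomorphism by their stable tangent bundles \cite[Section 5]{Wall}. Hence $M=\partial U_n$ does not depend on $n$. It is a closed $k$-connected manifold on which all $G_n$ act freely and smoothly, so $\Diff(M)$ is not Jordan.
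\end{ex}

\end{document}
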